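\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Exact}{\operatorname{Exact}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dif}{{\,\mathrm d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\bb}{\mathbf b}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
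\newcommand{\bz}{\mathbf z}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\bta}{{\bm\theta}}
\newcommand{\fdim}{\dim_{\rm F}}

\begin{document}

\title[A short proof for exactly approximable matrices]
{A short proof of the Fourier dimension formula for exactly approximable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Li and Wang proved that the set of $m\times n$ matrices which are exactly $\psi$-approximable with shift $\bta$ has Fourier dimension $2n/(1+\tau_\psi)$, provided that $\psi$ is non-increasing with lower order $\tau_\psi>n/m$. We give a short, self-contained proof for all $m$, $n$ and $\bta$. Exactness is detected by the finiteness of a single function, and we show that a step of Kaufman's construction can be made to increase the integral of this function by arbitrarily little. The proof needs only the weaker hypothesis $\sum_q q^{n-1}\psi(q)^m<\infty$.
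\end{abstract}

\maketitle

\section{Introduction}

Metric Diophantine approximation began with the work of Khintchine and Jarn\'ik on the size of the set of real $x$ for which $|qx-p|\le\psi(q)$ has infinitely many solutions. We consider the analogous sets for systems of linear forms.

Identify real $m\times n$ matrices with points of $\R^{mn}$. Write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance, in that norm, to the nearest integer vector. Given $\bta\in\R^m$ and a non-increasing function $\psi:\N\to(0,\infty)$, put
\[
W_{m,n}(\psi,\bta)=\bigl\{A\in\R^{mn}:\|A\bq-\bta\|\le\psi(|\bq|)\text{ for infinitely many }\bq\in\Z^n\setminus\{\bzero\}\bigr\}.
\]
This set is Lebesgue null precisely when
\begin{equation}\label{eq:conv}
\sum_{q=1}^\infty q^{n-1}\psi(q)^m<\infty;
\end{equation}
see \cite{Spr}. Dodson \cite{Dod} and Levesley \cite{Lev} expressed its Hausdorff dimension in terms of the lower order
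\[
\tau_\psi=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}.
\]

The Fourier dimension measures a set by the decay of $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\dif\mu(x)$ for the measures $\mu$ that it carries. We use the definition of \cite{EPS}, which is also that of \cite{HLW}.

\begin{definition}[Fourier dimension]
For a Borel set $E\subset\R^d$, let $\fdim E$ be the supremum of the $s\in[0,d]$ for which some Borel probability measure $\mu$ satisfies $\mu(E)=1$ and $|\widehat\mu(\xi)|\ll(1+|\xi|)^{-s/2}$ on $\R^d$.
\end{definition}

Kaufman \cite{Kau} found the Fourier dimension of the set of well-approximable numbers, and his construction was developed by Bluhm \cite{Blu} and Hambrook \cite{Ham}. For matrices, the work of Hambrook and Yu \cite{HY} and of Cai and Hambrook \cite{CH} gives the value $2n/(1+\tau_\psi)$ under \eqref{eq:conv}.

Our subject is the set of exactly approximable matrices,
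\[
\Exact_{m,n}(\psi,\bta)=W_{m,n}(\psi,\bta)\setminus\bigcup_{0<c<1}W_{m,n}(c\psi,\bta),
\]
whose study goes back to Jarn\'ik \cite{Jar}. Its Hausdorff dimension was obtained in the homogeneous case by Bugeaud \cite{Bug} and Bugeaud and Moreira \cite{BM} for $m=n=1$, and by Bandi and de Saxc\'e \cite{BS} for $n=1$. He, Li and Wang \cite{HLWH} treated all $m$, $n$ and $\bta$ when $\tau_\psi>n/m$. The first positive lower bounds for the Fourier dimension are due to Fraser and Wheeler \cite{FW1,FW2}, for $m=n=1$. He, Li and Wang \cite{HLW} then proved the following theorem for $\tau_\psi>n/m$. The purpose of this paper is to give a simpler proof.

\begin{theorem}\label{t:main}
Let $m,n\ge1$ and $\bta\in\R^m$. Suppose that $\psi:\N\to(0,\infty)$ is non-increasing and satisfies \eqref{eq:conv}, as it does whenever $\tau_\psi>n/m$. Then
\[
\fdim\Exact_{m,n}(\psi,\bta)=\fdim W_{m,n}(\psi,\bta)=\frac{2n}{1+\tau_\psi},
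\]
where the right side is $0$ if $\tau_\psi=\infty$.
\end{theorem}

The measures we construct live in $(0,1)^{mn}$ and decay at all real frequencies, while the upper bound uses only integer frequencies. So the theorem holds equally for the corresponding subsets of the unit cube or of the torus.

\begin{remark}
The proof in \cite{HLW} has two main parts. The first is an estimate for intersections of neighbourhoods of resonant sets. It is proved there for $m=n=1$ and irrational shifts, using four ranges of denominators and a Denjoy--Koksma inequality, and the other cases rest on five results of \cite{HLWH}. The second is a recursion that interlaces scales, thresholds and smooth majorants of exceptional sets. We replace these parts by two observations.
\begin{itemize}
\item A point of $W_{m,n}(\psi,\bta)$ is exactly approximable as soon as its \emph{defect}
\[
D(A)=\sum_{\bb\in\Z^n\setminus\{\bzero\}}\max\Bigl\{0,\,1-\frac{\|A\bb-\bta\|}{\psi(|\bb|)}\Bigr\}
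\]
is finite. This one function handles every $c<1$. Its terms are continuous and non-negative, so an upper bound for its integral passes to weak limits. No thresholds, exceptional sets or majorants are needed.
\item The correlation between two vectors $\bq$ and $\bb=t\bq$ is controlled by an integrable function of the ratio $t$; see \eqref{eq:ratio}. For all $m$, $n$ and $\bta$ at once, this disposes of every $\bb$ except those parallel to $\bq$ and of comparable length. For these a qualitative argument suffices. Since no power saving is required, the case $\tau_\psi=n/m$ of \eqref{eq:conv} comes at no cost.
\end{itemize}
\end{remark}

\begin{remark}
The other ingredients are known, and we prove them in the form we need. The infinite product is Kaufman's. Bump functions placed at the edge of the approximation neighbourhoods appear in \cite{FW1}, and our single-scale function is essentially that of \cite{HLW}. The idea of exploiting separation on average, and the regular scales of Lemma~\ref{l:regular}, come from \cite{HLWH,HLW}. The nearest relative of $\int D$ is the truncated sum that defines the ``good cubes'' of \cite{HLWH}. The arithmetic in Steps 3 and 4 of Proposition~\ref{p:key} adapts \cite[Section 2]{FW1} and the elementary lemmas of \cite[Section 3]{HLWH}. The upper bound is the argument of \cite{HY,CH}. Beyond basic Fourier analysis and measure theory, we use only Chebyshev's estimate that $(M/2,M]$ contains $\gg M/\log M$ primes.
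\end{remark}

\subsection{Organization}
Section~\ref{s:pre} contains the preliminaries and the upper bound. In Section~\ref{s:aux} we show that multiplication by a single-scale function barely changes the Fourier transform of a density and barely increases its mean defect. Section~\ref{s:con} iterates this step.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
We write $X\ll Y$ if $X\le CY$ for a constant $C$, and $\cL$ for Lebesgue measure. Integrals with no measure indicated are Lebesgue integrals over $\R^{mn}$. Put $\T=\R/\Z$ and $\tau=\tau_\psi$. The letter $\bb$ always denotes a non-zero vector in $\Z^n$. By \eqref{eq:conv} and monotonicity,
\begin{equation}\label{eq:basic}
\sum_{\bb}\psi(|\bb|)^m<\infty
\qquad\text{and}\qquad
q^n\psi(q)^m\ll\sum_{q/2\le\ell\le q}\ell^{n-1}\psi(\ell)^m\to0\quad(q\to\infty).
\end{equation}
In particular $\tau\ge n/m$, so that $n/(1+\tau)<m$ and $2n/(1+\tau)\le mn$.

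Write the defect as
\[
D=\sum_{\bb}w_\bb,\qquad
w_\bb(A)=\max\Bigl\{0,\,1-\frac{\|A\bb-\bta\|}{\psi(|\bb|)}\Bigr\}.
\]
Each $w_\bb$ is continuous and $\Z^{mn}$-periodic, takes values in $[0,1]$, and vanishes unless $\|A\bb-\bta\|<\psi(|\bb|)$. If $A\in W_{m,n}(c\psi,\bta)$ with $c<1$, then $w_\bb(A)\ge1-c$ for infinitely many $\bb$. Hence
\begin{equation}\label{eq:criterion}
W_{m,n}(\psi,\bta)\cap\{D<\infty\}\subset\Exact_{m,n}(\psi,\bta).
\end{equation}
A continuous surjective homomorphism of tori preserves Haar measure. Applying this to $A\mapsto A\bb$ gives
\begin{equation}\label{eq:Dint}
\int_{[0,1)^{mn}}D\le\sum_{\bb}\bigl(2\psi(|\bb|)\bigr)^m<\infty.
\end{equation}

We shall use Poisson summation in the following form. For $\chi\in C_c^\infty(\R^m)$, $\rho>0$ and $\bz\in\R^m$,
\begin{equation}\label{eq:poisson}
\sum_{\bp\in\Z^m}\rho^{-m}\chi\Bigl(\frac{A\bb-\bz-\bp}{\rho}\Bigr)
=\sum_{\bk\in\Z^m}\widehat\chi(\rho\bk)\,e^{-2\pi i\bk\cdot\bz}\,e^{2\pi i(\bk\bb^\top)\cdot A}.
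\end{equation}
The frequencies $\bk\bb^\top\in\Z^{mn}$ are distinct, and $|\bk\bb^\top|=|\bk|\,|\bb|$.

\subsection{Regular scales}

\begin{lemma}[{cf.\ \cite[Lemma 2.1]{HLWH}}]\label{l:regular}
Let $0<\sigma<\tau<\gamma<\infty$. There are arbitrarily large integers $M$, called regular scales, such that
\[
\psi(M)\ge M^{-\gamma}\qquad\text{and}\qquad\psi(\ell)\le(M/\ell)^\sigma\psi(M)\quad\text{for all }\ell\ge M.
\]
\end{lemma}

\begin{proof}
There are arbitrarily large $L$ with $L^\gamma\psi(L)\ge1$. Since $\ell^\sigma\psi(\ell)\to0$, some $M\ge L$ maximizes $\ell^\sigma\psi(\ell)$ over $\ell\ge L$. This gives the second inequality, and also $M^\gamma\psi(M)\ge M^{\gamma-\sigma}L^\sigma\psi(L)\ge L^\gamma\psi(L)\ge1$.
\end{proof}

\subsection{Measure estimates}
The first lemma is a classical overlap estimate; compare \cite{Spr}.

\begin{lemma}\label{l:overlap}
Let $\bq,\bb\in\Z^n\setminus\{\bzero\}$, $\by,\bz\in\R^m$ and $\delta,\rho>0$, and put
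\[
E=\{A\in[0,1)^{mn}:\|A\bq-\by\|\le\delta,\ \|A\bb-\bz\|\le\rho\}.
\]
\begin{enumerate}[\upshape (1)]
\item If $\bq$ and $\bb$ are not parallel, then $\cL(E)\le(4\delta\rho)^m$.
\item If $\bb=(s/a)\bq$ with $s,a$ coprime integers and $a\ge1$, then $a$ divides every entry of $\bq$, and
\[
\cL(E)\le\Bigl(4\delta\rho+2\min\Bigl\{\frac\delta a,\frac\rho{|s|}\Bigr\}\Bigr)^m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The homomorphism $A\mapsto(A\bq,A\bb)$ from $\T^{mn}$ to $\T^{2m}$ is surjective, so it preserves Haar measure.

(2) Since $a\bb=s\bq$, we have $\bq=a\bv$ and $\bb=s\bv$ with $\bv\in\Z^n\setminus\{\bzero\}$. The point $\bx=A\bv$ is uniformly distributed in $\T^m$, and the conditions defining $E$ apply to each coordinate of $\bx$ separately. So it suffices to bound the measure of
\[
\{x\in[0,1):\|ax-y\|\le\delta,\ \|sx-z\|\le\rho\}.
\]
Write $x=(u+j)/a$ with $u\in[0,1)$ and $j\in\{0,\dots,a-1\}$. The first condition confines $u$ to a set of measure at most $2\delta$. For fixed $u$, the $a$ points $sx$ are equally spaced modulo $1$, so at most $2\rho a+1$ of them satisfy the second condition. The measure is therefore at most $2\delta(2\rho+1/a)$. By symmetry it is also at most $2\rho(2\delta+1/|s|)$.
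\end{proof}

The second lemma is the upper bound in Theorem~\ref{t:main}.

\begin{lemma}\label{l:upper}
We have $\fdim W_{m,n}(\psi,\bta)\le2n/(1+\tau)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure with $|\widehat\mu(\xi)|\ll(1+|\xi|)^{-\lambda}$, where $\lambda>n/(1+\tau)$. Decreasing $\lambda$, we may assume $\lambda<m$. Fix $\chi\in C_c^\infty(\R^m)$ with $\chi\ge\mathbf 1_{[-1,1]^m}$. Integrating \eqref{eq:poisson} with $\rho=\psi(|\bb|)$ and $\bz=\bta$, and using $\rho^m|\widehat\chi(\rho\bk)|\ll\min\{\rho,|\bk|^{-1}\}^m$, we get
\[
\mu\{A:\|A\bb-\bta\|\le\rho\}
\ll\rho^m+\sum_{\bk\ne\bzero}\frac{\min\{\rho,|\bk|^{-1}\}^m}{(|\bk|\,|\bb|)^{\lambda}}
\ll\psi(|\bb|)^m+\Bigl(\frac{\psi(|\bb|)}{|\bb|}\Bigr)^{\lambda}.
\]
This is summable over $\bb$, by \eqref{eq:basic} and because $\lambda(1+\tau)>n$. The Borel--Cantelli lemma gives $\mu(W_{m,n}(\psi,\bta))=0$.
\end{proof}

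\section{Auxiliary estimates}\label{s:aux}

For the lower bound we may assume $\tau<\infty$. Fix $0<\alpha<n/(1+\tau)$, and choose $\beta,\gamma,\sigma$ with
\[
\beta>\alpha,\qquad 0<\sigma<\tau<\gamma,\qquad\beta(1+\gamma)<n.
\]
In this section $\ve\in(0,1/2]$ is fixed, $M$ is a large regular scale, and limits in $M$ are taken along regular scales. Implied constants may depend on $m,n,\alpha,\beta,\gamma,\sigma,\ve$ and the function $\varphi$ below, but on nothing else.

\subsection{Periodic bump function}
Let
\[
\cq_M=\{\bq\in\Z^n:\ q_n\text{ is a prime in }(M/2,M],\ \ 1\le q_i\le M/2\text{ for }i<n\}.
\]
Then $\#\cq_M\gg M^n/\log M$, and $|\bq|=q_n$ for $\bq\in\cq_M$. Fix a non-negative $\varphi\in C_c^\infty((-1,0)^m)$ with integral $1$. For $\bq\in\cq_M$ put
\[
\delta=\ve\psi(M),\qquad
\bz_\bq=\bta+\psi(|\bq|)(1,\dots,1)^\top,\qquad
h_\bq(A)=\sum_{\bp\in\Z^m}\delta^{-m}\varphi\Bigl(\frac{A\bq-\bz_\bq-\bp}{\delta}\Bigr).
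\]
The function $h_\bq$ is smooth and periodic, and has mean $1$ by \eqref{eq:poisson}. As $\delta<1$ for large $M$,
\begin{equation}\label{eq:hsize}
0\le h_\bq\ll\delta^{-m}\mathbf 1_{\{A:\,\|A\bq-\bz_\bq\|\le\delta\}}.
\end{equation}
Since $\delta\le\ve\psi(|\bq|)$, every $A\in\supp h_\bq$ satisfies
\begin{equation}\label{eq:hsupp}
A\bq\equiv\bta+\by\pmod{\Z^m}\quad\text{for some $\by$ with}\quad(1-\ve)\psi(|\bq|)\le|\by|\le\psi(|\bq|).
\end{equation}

\subsection{Single-scale function}
Define
\[
f_M=f_{M,\ve}=\frac1{\#\cq_M}\sum_{\bq\in\cq_M}h_\bq.
\]
We measure Fourier decay by the norm $[g]_\alpha=\sup_{\xi\in\R^{mn}}(1+|\xi|)^\alpha|\widehat g(\xi)|$.

\begin{lemma}[Stability]\label{l:stable}
Let $g\in C_c^\infty(\R^{mn})$ be non-negative. Then $[gf_M-g]_\alpha\to0$ as $M\to\infty$. Moreover, $\int wgf_M\to\int wg$ for every continuous $\Z^{mn}$-periodic function $w$.
\end{lemma}

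\begin{proof}
Let $\zeta\in\Z^{mn}\setminus\{0\}$. By \eqref{eq:poisson}, the Fourier coefficient $\widehat{h_\bq}(\zeta)$ vanishes unless $\zeta=\bk\bq^\top$ for some $\bk\in\Z^m$. In that case
\[
|\widehat{h_\bq}(\zeta)|=|\widehat\varphi(\delta\bk)|\ll(\delta|\zeta|/M)^{-\beta}\ll M^{\beta(1+\gamma)}|\zeta|^{-\beta}.
\]
This case occurs for at most $\log_2|\zeta|$ vectors $\bq\in\cq_M$. Indeed, if the $i$-th row of $\zeta$ is non-zero and equals $k_i\bq^\top$, then $q_n$ is a prime factor of $\zeta_{in}\ne0$, and it determines $k_i$ and hence $\bq$. As $\beta>\alpha$, it follows that
\[
\kappa_M:=\sup_{\zeta\ne0}(1+|\zeta|)^\alpha|\widehat{f_M}(\zeta)|\ll M^{\beta(1+\gamma)-n}\log M\to0.
\]
Since $\widehat{f_M}(0)=1$, we have $\widehat{gf_M}(\xi)-\widehat g(\xi)=\sum_{\zeta\ne0}\widehat{f_M}(\zeta)\widehat g(\xi-\zeta)$ for all $\xi\in\R^{mn}$. The inequality $1+|\xi|\le(1+|\zeta|)(1+|\xi-\zeta|)$ now gives
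\[
[gf_M-g]_\alpha\le\kappa_M\sup_{\xi\in\R^{mn}}\sum_{\zeta\in\Z^{mn}}(1+|\xi-\zeta|)^\alpha|\widehat g(\xi-\zeta)|.
\]
The supremum is finite because $\widehat g$ is a Schwartz function. This proves the first claim, and with it the second for trigonometric polynomials $w$. The non-negative functions $gf_M$ have bounded integrals, so the general case follows by uniform approximation.
\end{proof}

\subsection{Key estimate}
If $m=n=1$ and the shift is rational, let $r\ge1$ be its denominator. In all other cases let $r=1$. Put $U=(0,1/r)^{mn}$.

\begin{proposition}\label{p:key}
For every non-negative $g\in C_c^\infty(U)$,
\[
\limsup_{M\to\infty}\int Dgf_{M,\ve}\le\int Dg+2\ve\max g.
\]
\end{proposition}

\begin{proof}
By homogeneity we may assume $\max g=1$. Put $I(\bq,\bb)=\int w_\bb\,g\,h_\bq\ge0$, so that
\begin{equation}\label{eq:sum}
\int Dgf_M=\frac1{\#\cq_M}\sum_{\bq\in\cq_M}\sum_{\bb}I(\bq,\bb).
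\end{equation}
We bound $I(\bq,\bb)$ by \eqref{eq:hsize} and Lemma~\ref{l:overlap}, with $\rho=\psi(|\bb|)$. If $\bb$ is not parallel to $\bq$, then
\begin{equation}\label{eq:indep}
I(\bq,\bb)\ll\psi(|\bb|)^m.
\end{equation}
If $\bb=t\bq$, where $t=s/a$ in lowest terms, then $a\in\{1,q_n\}$ because $q_n$ is prime, and
\[
I(\bq,\bb)\ll\psi(|\bb|)^m+a^{-m}\min\Bigl\{1,\frac{\psi(|\bb|)}{|t|\delta}\Bigr\}^m.
\]
When $|t|\ge2$ we have $|\bb|\ge|t|M/2\ge M$, so $\psi(|\bb|)\ll|t|^{-\sigma}\delta$ by the regularity of $M$. When $|t|<2$ we bound the minimum by $1$. In both cases,
\begin{equation}\label{eq:ratio}
I(\bq,\bb)\ll\psi(|\bb|)^m+a^{-m}\min\{1,|t|^{-1-\sigma}\}.
\end{equation}

Fix an integer $K\ge2$. Call $\bb$ a \emph{neighbour} of $\bq$ if $\bb=t\bq$ with $1/K\le|t|\le K$. The four steps below cover all the terms of \eqref{eq:sum}. In them, $o(\cdot)$ refers to $M\to\infty$ with $K$ fixed, and is uniform in $\bq\in\cq_M$.

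\medskip
\noindent\textbf{Step 1: $|\bb|\le K$.}
By Lemma~\ref{l:stable}, the contribution of these finitely many vectors to \eqref{eq:sum} is
\[
\sum_{|\bb|\le K}\int w_\bb\,gf_M=\sum_{|\bb|\le K}\int w_\bb\,g+o(1)\le\int Dg+o(1).
\]

\medskip
\noindent\textbf{Step 2: $|\bb|>K$, and $\bb$ is not a neighbour of $\bq$.}
For each of the two possible values of $a$, the last term of \eqref{eq:ratio} sums to at most
\[
\frac1a\sum_{0<|s|<a/K}1+\frac1a\sum_{|s|>aK}\Bigl(\frac a{|s|}\Bigr)^{1+\sigma}\le\frac2K+\frac{2}{\sigma K^\sigma}.
\]
By \eqref{eq:indep} and \eqref{eq:ratio}, the contribution of these vectors is therefore $\ll R_K$, where
\[
R_K=\sum_{|\bb|>K}\psi(|\bb|)^m+K^{-1}+K^{-\sigma}.
\]

\medskip
\noindent\textbf{Step 3: neighbours with $t\in\Z$.}
Here $1\le|t|\le K$, and $\psi(|\bb|)\le\psi(|\bq|)=o(1)$. For $A\in\supp h_\bq$ and $\by$ as in \eqref{eq:hsupp},
\[
\|A\bb-\bta\|=\|(t-1)\bta+t\by\|.
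\]
If $(t-1)\bta\notin\Z^m$, this equals $\|(t-1)\bta\|+o(1)$, so $w_\bb(A)=0$ for large $M$. If $(t-1)\bta\in\Z^m$, then for large $M$ it equals $|t|\,|\by|\ge|t|(1-\ve)\psi(|\bb|)$. As $\ve\le1/2$, we conclude that $w_\bb(A)=0$ for $|t|\ge2$ and $w_\bb(A)\le\ve$ for $t=\pm1$. Since $\int gh_\bq\le1$, these vectors contribute at most $2\ve$ for large $M$.

\medskip
\noindent\textbf{Step 4: neighbours with $t\notin\Z$.}
Now $a=q_n$ divides every entry of $\bq$, which forces $n=1$ by the definition of $\cq_M$. So $\bq=q$ is a prime, and $\bb=b$ is an integer coprime to $q$ with $q/K\le|b|\le Kq$. Let $B_q$ be the set of such $b$ with $I(q,b)\ne0$. By \eqref{eq:ratio} and \eqref{eq:basic},
\[
\sum_{b\in B_q}I(q,b)\ll o(1)+q^{-m}\#B_q.
\]
We claim that $\#B_q=o(q^m)$, so that these vectors contribute $o(1)$.

As $\#B_q\le2Kq$, only the case $m=1$ needs proof. Write $\theta$ for the shift. For each $b\in B_q$ there is an $x\in\supp g$ with $\|qx-\theta\|\le\psi(q)$ and $\|bx-\theta\|\le\psi(|b|)$. Hence, by \eqref{eq:basic},
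\begin{equation}\label{eq:omega}
|b|\,\|qx-\theta\|+q\,\|bx-\theta\|\le\omega_M:=2K\sup_{\ell\ge M/(2K)}\ell\psi(\ell)=o(1).
\end{equation}
\begin{itemize}
\item Suppose $\theta\notin\Q$. Since $(q-b)\theta=b(qx-\theta)-q(bx-\theta)$, we get $\|(q-b)\theta\|\le\omega_M$. Thus $\|(b-b')\theta\|\le2\omega_M$ for all $b,b'\in B_q$. The least positive integer $\ell$ with $\|\ell\theta\|\le2\omega_M$ tends to infinity with $M$, and the gaps in $B_q$ are at least this large. So $\#B_q=o(q)$.
\item Suppose $\theta\in\Q$, so that $r\theta\in\Z$. Choose integers $u,v$ with $uq+vb=1$, $|u|\le|b|$ and $|v|\le q$. Then $rx\equiv ru(qx-\theta)+rv(bx-\theta)\pmod1$, and \eqref{eq:omega} gives $\|rx\|\le r\omega_M$. But $\|rx\|$ is bounded away from $0$ on the compact set $\supp g\subset(0,1/r)$. So $B_q$ is empty for large $M$.
\end{itemize}
This proves the claim.

\medskip
Adding the four contributions, we obtain
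\[
\limsup_{M\to\infty}\int Dgf_M\le\int Dg+2\ve+CR_K,
\]
where $C$ does not depend on $K$. By \eqref{eq:basic}, $R_K\to0$ as $K\to\infty$.
\end{proof}

\section{Construction of the measure}\label{s:con}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:upper} and the inclusion $\Exact_{m,n}(\psi,\bta)\subset W_{m,n}(\psi,\bta)$, it remains to show that $\fdim\Exact_{m,n}(\psi,\bta)\ge2\alpha$ for each $0<\alpha<n/(1+\tau)$. We keep the notation of Section~\ref{s:aux}.

Take a non-negative $g_0\in C_c^\infty(U)$ with $\int g_0=1$. By \eqref{eq:Dint}, $\int Dg_0<\infty$. Given $g_{j-1}$, choose $\ve_j\in(0,1/2]$ with $2\ve_j\max g_{j-1}<2^{-j}$. By Lemma~\ref{l:stable} and Proposition~\ref{p:key}, there is a regular scale $M_j\ge j$ such that the non-negative function $g_j=g_{j-1}f_{M_j,\ve_j}\in C_c^\infty(U)$ satisfies
\[
[g_j-g_{j-1}]_\alpha\le2^{-j-1}\qquad\text{and}\qquad\int Dg_j\le\int Dg_{j-1}+2^{-j}.
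\]
Summing these inequalities, we have for every $j$
\begin{equation}\label{eq:final}
[g_j-g_0]_\alpha\le\frac12\qquad\text{and}\qquad\int Dg_j\le\int Dg_0+1.
\end{equation}

The first bound, taken at $\xi=0$, shows that $1/2\le\int g_j\le3/2$. The supports of the $g_j$ are compact and nested. Hence a subsequence of the measures $g_j\dif A$ converges weakly to a finite non-zero measure $\mu$ supported in $\bigcap_j\supp g_j$, and
\[
|\widehat\mu(\xi)|\le\Bigl([g_0]_\alpha+\frac12\Bigr)(1+|\xi|)^{-\alpha}\qquad\text{for all }\xi\in\R^{mn}.
\]

If $A\in\supp\mu$, then $A\in\supp f_{M_j,\ve_j}$ for every $j$, so by \eqref{eq:hsupp} some $\bq\in\cq_{M_j}$ satisfies $\|A\bq-\bta\|\le\psi(|\bq|)$. As $M_j\to\infty$, this shows that $\supp\mu\subset W_{m,n}(\psi,\bta)$.

Finally, each partial sum of $D=\sum_\bb w_\bb$ is continuous, so by \eqref{eq:final} its $\mu$-integral is at most $\int Dg_0+1$. By monotone convergence $\int D\dif\mu<\infty$, and thus $D<\infty$ $\mu$-almost everywhere. By \eqref{eq:criterion}, the set $\Exact_{m,n}(\psi,\bta)$ has full $\mu$-measure. Dividing $\mu$ by its total mass completes the proof.
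\end{proof}

\end{document}
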